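\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\B}{\mathsf B}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Lanczos potentials, conformally invariant cones and the Weyl tensor
in dimension greater than four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edgar and H\"oglund proved that the Weyl tensor may fail to have a local
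Lanczos potential in dimension $n\ge7$, and left the cases $n=5,6$ open. We
give Ricci flat Lorentzian counterexamples in both dimensions. We also
determine the generic behaviour, in every signature. A generic analytic metric
in dimension five has local potentials, while a generic metric in dimension at
least six has none. Both facts come from a family of conformally invariant
cones defined by the Weyl tensor.
\end{abstract}

\section{Introduction}
This paper decides in which dimensions the Weyl tensor has a local Lanczos
potential. For analytic metrics the answer is known to be positive in dimension
four. We show that in dimension five it is positive for generic metrics but not
for all, and that from dimension six on it is negative for generic metrics.

Let $(M,g)$ be a pseudo-Riemannian manifold of dimension $n\ge4$. A \emph{Weyl
candidate} is a trace free tensor with the symmetries of a curvature tensor.
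Denote by $\pi$ the orthogonal projection of $4$-tensors onto Weyl candidates,
so that the Weyl tensor is $W=\pi R$. For a tensor $L_{abc}=-L_{bac}$ put
\begin{equation}\label{op}
 \LL L=\pi(d^\D L),\qquad (d^\D L)_{abcd}=\D_cL_{abd}-\D_dL_{abc}.
\end{equation}
A smooth solution of the \emph{Weyl--Lanczos equation}
\begin{equation}\label{WL}
 \LL L=W
\end{equation}
is a \emph{Lanczos potential} of $g$. One may always impose the algebraic
conditions
\begin{equation}\label{alg}
 L_{[abc]}=0,\qquad L_{ab}{}^{b}=0,
\end{equation}
see Lemma \ref{basic}. Then \eqref{WL} is, up to a constant factor, the equation
studied in \cite{EH1,EH2}.

The potential was introduced by Lanczos \cite{La} for $n=4$. In that dimension
its local existence for analytic metrics was proved by Bampi and Caviglia
\cite{BC}, even with an arbitrary analytic Weyl candidate in place of $W$; see
also \cite{Il,AE}. Edgar and H\"oglund \cite{EH1} showed that the statement
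about arbitrary candidates fails on conformally flat spaces with $n>4$. This
says nothing about \eqref{WL}, because $W=0$ there. In \cite{EH2} they proved
that \eqref{WL} has no solution on the product of a Ricci flat four-manifold
with $|W|^2\ne0$ and a flat space of dimension at least three. Their argument
needs $n\ge7$, and they end by pointing out that existence for all metrics of
dimension five and six has not been ruled out. Our first result rules it out.

\begin{theorem}\label{main}
\begin{enumerate}
\item[\rm(a)] There is an analytic Ricci flat Lorentzian metric near
$0\in\R^5$ which has no Lanczos potential on any neighbourhood of $0$.
\item[\rm(b)] The five-dimensional symmetric space $SL(3,\R)/SO(3)$ has no
Lanczos potential on any nonempty open set.
\item[\rm(c)] For every $n\ge6$ there is an analytic Ricci flat Lorentzian
$n$-manifold which has no Lanczos potential on any nonempty open set.
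\end{enumerate}
\end{theorem}

All these examples, like those in \cite{EH2}, have symmetries. To find out
whether they are typical we use the following cones. For a non-null vector
$\xi\in T_PM$ and a Weyl candidate $X$, let $X^\xi$ be the Weyl part of the
restriction of $X$ to the hyperplane $\xi^\perp$. The Lie algebra
$\mathfrak{so}(T_PM)$ acts on tensors by derivations, $X\mapsto\chi\cdot X$. Set
\begin{equation}\label{cone}
 \CC_P=\big\{\xi\text{ non-null}:\ (\chi\cdot W)^\xi=0\text{ for some nonzero }
 \chi\in\mathfrak{so}(T_PM)\big\}.
\end{equation}
The cone $\CC_P$ depends only on the conformal class of $g$. If $n=5$, the map
$\chi\mapsto(\chi\cdot W)^\xi$ acts between two spaces of dimension $10$, so
$\CC_P$ is the zero set of a determinant.

\begin{theorem}\label{five}
Let $g$ be an analytic metric of any signature in dimension five. Assume that
some non-null vector at $P$ does not belong to $\CC_P$. Then, for every analytic
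Weyl candidate $X$, the equation $\LL L=X$ has an analytic solution near $P$.
The assumption holds whenever $W(P)$ lies outside a proper algebraic subset of
the space of Weyl candidates at $P$.
\end{theorem}

Thus curvature generically removes the five-dimensional obstruction of
\cite{EH1}. Bampi and Caviglia \cite{BC} had stated in passing a generic
existence result for $n\le6$, for a variant of the problem without the cyclic
identity. Its status is discussed in \cite{EH1}, which asks for the precise
result in dimension five, and in \cite{Ed}, where the case $n=6$ is traced to a
computational error. In dimension at least six we prove the following.

\begin{theorem}\label{six}
Fix $n\ge6$ and a signature. There is a nonzero polynomial $F$ in the
coefficients $g_{ab}$ and finitely many of their partial derivatives with this
property: if $F\neq0$ at a point $P$, in some chart, then $g$ has no Lanczos
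potential near $P$. Consequently, on any $n$-manifold, the metrics which have no
Lanczos potential on any nonempty open set are residual in the $C^\infty$
topology among the metrics of that signature.
\end{theorem}

Let us describe the method. The principal symbol of $\LL$ at $\xi$ reaches every
part of a Weyl candidate except $X^\xi$. The substitution $L\mapsto L+\D\chi$,
which is a gauge transformation in flat space, changes $\LL L$ by a multiple of
$\chi\cdot W$. If $n=5$ and $\xi\notin\CC_P$, this supplies exactly the missing
components. For $n\ge6$ we vary the metric as well. If all nearby metrics had
potentials, then the range of $\LL$ would contain at least one more free function
than $L$ has components. For Theorem \ref{main}, where the cones are degenerate,
we reduce \eqref{WL} by symmetry to a system in two variables. We pass from (b)
to (c) by restricting potentials to umbilical submanifolds.

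We mention some related work. The four-dimensional equation is studied as a
system in involution in \cite{DG}, and in Pleba\'nski's formalism in
\cite{EJOT}. Edgar and Senovilla \cite{ES} found a different potential, with
five indices, which exists in all dimensions. Pommaret \cite{Po} treats the
parametrization of linearized curvature operators and of their adjoints, which
is a different problem from \eqref{WL}.

Section \ref{prel} contains the elementary properties of $\LL$. In Section
\ref{gen} we study the cones (Subsection \ref{cones}) and prove Theorems
\ref{five} and \ref{six}. Theorem \ref{main} is proved in Section \ref{ex}. The
connection formulas used there are gathered in an appendix.

\medskip\noindent\textbf{Notation.} Vectors and covectors are identified by the
metric, and $\ip\cdot\cdot$ denotes full contraction. Two-forms act as skew
endomorphisms by $(U\wedge V)Z=\ip UZV-\ip VZU$. We regard $L$ as a $1$-form and
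$R(U,V)=[\D_U,\D_V]-\D_{[U,V]}$ as a $2$-form, both with values in $2$-forms. We
write $\Sym(a\otimes b)=\frac12(a\otimes b+b\otimes a)$. The $k$-jet at $x$ is
denoted by $j^k_x$.

\section{Preliminary facts on the Lanczos operator}\label{prel}
\subsection{Symbol and gauge}
Let $V$ be an $n$-dimensional space with a nondegenerate scalar product. Denote
by $\W(V)$ the space of Weyl candidates and by $\HH(V)$ the space of tensors
$L_{abc}=-L_{bac}$ which satisfy \eqref{alg}. The scalar product is
nondegenerate on both. Let $L^\flat$ be the orthogonal projection of $L$ onto
$\HH(V)$. It differs from $L$ by a $3$-form and by a trace term
$U\mapsto v\wedge U$. Put
\[
 \ell=\dim\HH(V)=\frac{n(n^2-4)}3,\qquad
 N=\dim\mathfrak{so}(V)=\frac{n(n-1)}2 .
\]
For $Z\in\W(V)$ and $v\in V$, the tensor $Z_v=Z(\cdot,\cdot,\cdot,v)$ belongs to
$\HH(V)$. If $E\subset V$ is nondegenerate, extension by zero gives
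$\W(E)\subset\W(V)$. In particular, $X^\xi$ is the orthogonal projection of $X$
onto $\W(\xi^\perp)$. From $\dim\W(V)=n(n+1)(n+2)(n-3)/12$ we get
\begin{equation}\label{dim}
 \dim\W(V)-\dim\W(\xi^\perp)=\ell-N .
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(i)] $\LL L=\LL L^\flat$.
\item[\rm(ii)] For non-null $\xi$, the image of the principal symbol
$\sigma(\xi)$ of $\LL$ is $\{X:X^\xi=0\}$. It has dimension $\ell-N$.
\item[\rm(iii)] $\LL(\D\chi)=-\frac12\,\chi\cdot W$ for every $2$-form $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Weyl candidate $Z$ we have
\begin{equation}\label{pair}
 \ip Z{\LL L}=-2Z^{abcd}\D_dL_{abc}.
\end{equation}
Since $Z_v\in\HH$ and the projection $\flat$ is parallel, (i) follows. Moreover
$\ip Z{\sigma(\xi)L}=-2\ip{Z_\xi}L$. Hence the orthogonal complement of the image
of $\sigma(\xi)$ is $\{Z:Z_\xi=0\}=\W(\xi^\perp)$. With \eqref{dim}, this gives
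(ii). Finally, $(d^\D\D\chi)(U,V)=-[\chi,R(U,V)]$ is the action of $-\chi$ on one
pair of indices of $R$. By pair symmetry, the actions on the two pairs have the
same projection. As $\pi$ is equivariant, we obtain (iii).
\end{proof}

\subsection{Umbilical submanifolds}
\begin{proposition}\label{umb}
Let $\Sigma\subset M$ be a nondegenerate totally umbilical submanifold of
dimension at least four. The restriction to $\Sigma$ of a Lanczos potential of
$M$ is a Lanczos potential of $\Sigma$.
\end{proposition}

\begin{proof}
The second fundamental form is $g_\Sigma\otimes H$. By the Gauss formula and the
Gauss equation, the restrictions of $\D L$ and $R$ differ from
$\D^\Sigma(L|_\Sigma)$ and $R^\Sigma$ by terms containing a factor $g_\Sigma$.
Such terms are orthogonal to $\W(T\Sigma)$. It now suffices to pair \eqref{WL}
with an arbitrary $Z\in\W(T\Sigma)\subset\W(TM)$.
\end{proof}

\section{Proof of the theorems on generic metrics}\label{gen}
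We begin with the linear algebra of the map $\chi\mapsto(\chi\cdot W)^\xi$. Then
we treat dimension five, and afterwards the higher dimensions.

\subsection{The cones $\CC_P$ of a generic Weyl tensor}\label{cones}
Given $L_{abc}=-L_{bac}$ and orthogonal non-null vectors $\xi,\eta$, define
$\Theta(L,\xi,\eta)\in\W(\xi^\perp)$ by
\begin{equation}\label{Theta}
 \ip Z{\Theta(L,\xi,\eta)}=Z^{abcd}\eta_a\eta_d\,\xi^eL_{ebc},\qquad
 Z\in\W(\xi^\perp).
\end{equation}
The right-hand side vanishes if $L$ is a $3$-form or a trace term, so $\Theta$
depends only on $L^\flat$.

\begin{proposition}\label{generic}
The following hold for all $W$ outside a proper algebraic subset of $\W(V)$.
\begin{enumerate}
\item[\rm(i)] If $n\ge5$, then $\chi\mapsto(\chi\cdot W)^\xi$ is injective for
some non-null $\xi$.
\item[\rm(ii)] If $n\ge6$, then for every nonzero $L\in\HH(V)$ there are
orthogonal non-null vectors $\xi,\eta$ such that $\Theta(L,\xi,\eta)$ and the
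tensors $(\chi\cdot W)^\xi$ span a space of dimension $N+1$.
\end{enumerate}
\end{proposition}

We need a lemma.

\begin{lemma}\label{CT}
Let $E$ be a Euclidean space of dimension at least four. There are $C\in\W(E)$
and $T\in\HH(E)$ such that:
\begin{enumerate}
\item[\rm(a)] if $A\in\mathfrak{so}(E)$ and $v\in E$ satisfy
$\ip Z{A\cdot C}+4\ip{Z_v}T=0$ for all $Z\in\W(E)$, then $A=0$ and $v=0$;
\item[\rm(b)] if $w\in E$ and $c\in\R$ satisfy $C_w=cT$, then $w=0$ and $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an orthonormal basis $(e_a)$. We take $C$ diagonal, that is, its only
components up to symmetries are $\lambda_{ij}=C_{ijij}$, with
$\sum_j\lambda_{ij}=0$. For distinct $i,j,k,l$, one such tensor has
$\lambda_{ik}=\lambda_{jl}=1$, $\lambda_{il}=\lambda_{jk}=-1$ and no other
entries. Hence, for a generic diagonal $C$, no row of $\lambda$ vanishes, and
for all $i\ne j$ there is $k\ne i,j$ with $\lambda_{ik}\ne\lambda_{jk}$. The only
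components of $A\cdot C$, up to symmetries, are
\[
 (A\cdot C)_{ikjk}=\pm A_{ij}(\lambda_{ik}-\lambda_{jk}),\qquad
 i,j,k\text{ distinct}.
\]
So both $A\mapsto A\cdot C$ and $w\mapsto C_w$ are injective. Since
$\dim\HH(E)>\dim E$, (b) holds for generic $T$.

Let $I$ be a set of four indices and $E_I$ the corresponding subspace. Let
$\ZZ_I\subset\W(E_I)$ consist of the tensors whose components with exactly three
distinct indices vanish. It is orthogonal to every $A\cdot C$. Its dimension is
four: two parameters come from the diagonal components and two from those with
four distinct indices.

For $a\in I$, the map $Z\mapsto Z_{e_a}$ is injective on $\ZZ_I$, because Weyl
candidates vanish in dimension three. The images of these four maps are mutually
orthogonal, because in a nonzero component of an element of $\ZZ_I$ three indices
determine the fourth. Thus there is $T$ for which the four functionals
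$Z\mapsto\ip{Z_{e_a}}T$, $a\in I$, are linearly independent on $\ZZ_I$. A generic
$T$ has this property for all $I$ at once. For such $T$ the hypothesis of (a)
gives $v=0$, and then $A\cdot C=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Injectivity of a linear map which depends polynomially on $W$ is a Zariski open
condition. All signatures become equivalent over $\mathbb C$, and $\W(V)$ is
Zariski dense in its complexification. So, to show that such a condition is
generic, one Euclidean example is enough.

(i) Let $V=E\oplus\R\xi$, with $|\xi|=1$. Take $C,T$ from Lemma \ref{CT}. Let $W$
be the Weyl candidate with $W|_E=C$, $W_\xi|_E=T$ and $W(\xi,\cdot,\xi,\cdot)=0$.
For $\chi=A+\xi\wedge v$ and $Z\in\W(E)$ we have
\begin{equation}\label{test}
 \ip Z{\chi\cdot W}=\ip Z{A\cdot C}+4\ip{Z_v}T .
\end{equation}
Now (i) follows from Lemma \ref{CT}(a).

(ii) For orthogonal non-null $\xi,\eta$ put $E=\{\xi,\eta\}^\perp$ and
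\[
 \mathcal T=\{Z\in\W(\xi^\perp):Z(\eta,\cdot,\cdot,\eta)=0\}.
\]
The map $Z\mapsto(Z|_E,Z_\eta|_E)$ identifies $\mathcal T$ with
$\W(E)\oplus\HH(E)$. Call the pair $(\xi,\eta)$ \emph{good} for $W$ if
$\chi\cdot W\perp\mathcal T$ implies $\chi=0$. By \eqref{Theta},
$\Theta(L,\xi,\eta)\perp\mathcal T$. Hence it suffices to find a good pair with
$\Theta\ne0$. Pairs are parametrized rationally by $V\times V$, through
orthogonalization, and both conditions are Zariski open on $V\times V$. We may
therefore satisfy them separately.

\emph{A generic $W$ has a good pair.} In the Euclidean case take unit vectors
$\xi,\eta$. Since $\dim E\ge4$, we can take the tensor $W\in\W(E\oplus\R\xi)$
constructed in (i). Suppose that
$\chi=A+\xi\wedge v+\eta\wedge w+c\,\xi\wedge\eta$, with $v,w\in E$, satisfies
$\chi\cdot W\perp\mathcal T$. Formula \eqref{test} still holds, so $A=0$ and
$v=0$. Then $(\chi\cdot W)_\eta|_E=cT-C_w$. This tensor belongs to $\HH(E)$ and
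is orthogonal to it. By Lemma \ref{CT}(b), $\chi=0$.

\emph{Some pair has $\Theta\ne0$.} We claim that
$L(\xi,u,v)+L(\xi,v,u)\ne0$ for some orthogonal non-null triple $\xi,u,v$.
Otherwise $L$ is alternating on such triples, and so it vanishes on them by the
cyclic identity. Then $L(\xi,\cdot,\cdot)$ is a multiple of the metric on
$\xi^\perp$, and the multiple is zero because $L$ is trace free. This gives
$L=0$, and the claim is proved. Choose non-null $\eta,w$ orthogonal to the triple
and to each other. Let $Z$ be the Kulkarni--Nomizu product of
\[
 \frac{\eta\otimes\eta}{\ip\eta\eta}-\frac{w\otimes w}{\ip ww}
 \qquad\text{and}\qquad u\otimes v+v\otimes u .
\]
Then $Z\in\W(\xi^\perp)$, and $\ip Z\Theta$ is a nonzero multiple of
$L(\xi,u,v)+L(\xi,v,u)$.
\end{proof}

\begin{remark}
If $\xi$ is normal at $P$ to an umbilical hypersurface, then the Codazzi
equation gives $W_\xi|_{\xi^\perp}=0$. Taking $\chi=\xi\wedge v$, we see that
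$\xi\in\CC_P$. If a nonzero $\chi$ annihilates $W(P)$, then $\CC_P$ contains all
non-null vectors. This happens at the origin in Theorem \ref{main}(a) and at
every point in Theorem \ref{main}(b).
\end{remark}

\subsection{Existence in dimension five}
\begin{proof}[Proof of Theorem \ref{five}]
The last assertion is Proposition \ref{generic}(i). For the first one, choose
analytic coordinates such that $\xi=dx^1(P)$ is non-null and not in $\CC_P$.
Since $N=10=\dim\W(\xi^\perp)$, the map $\chi\mapsto(\chi\cdot W)^\xi$ is
bijective. By Lemma \ref{basic}(ii), the bundle map
\[
 (L,\chi)\longmapsto\sigma(dx^1)L+\chi\cdot W
\]
is onto $\W$ near $P$. Let $(\Phi,\Psi)$ be an analytic right inverse. As in the
superpotential proofs of \cite{AE,ES}, we introduce an unknown Weyl candidate
$Z$, written in an analytic frame of $\W$. Consider the linear system
\[
 \LL(\Phi\,\p_1Z)+(\Psi\,\p_1^2Z)\cdot W=X .
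\]
It has order two, and the coefficient of $\p_1^2Z$ is the identity. The
Cauchy--Kovalevskaya theorem provides an analytic solution near $P$. By Lemma
\ref{basic}(iii), the tensor $L=\Phi\,\p_1Z-2\D(\Psi\,\p_1^2Z)$ satisfies
$\LL L=X$.
\end{proof}

\subsection{Nonexistence in dimension at least six}
\begin{proof}[Proof of Theorem \ref{six}]
We work near $0\in\R^n$ and represent jets by polynomials. The condition
\begin{equation}\tag{$S_k$}
 j^k_0(\LL_gL-W_g)=0
\end{equation}
is a finite linear system for $j_0^{k+1}L$. Its coefficients lie in the field
$\mathbb K_k$ of rational functions of $j_0^{k+2}g$, and their denominators are
powers of $\det g(0)$. Suppose that some $(S_k)$ has no solution over
$\mathbb K_k$. Then a row vector with polynomial entries annihilates its matrix
but not its right-hand side. This gives a nonzero polynomial $F$ which vanishes
whenever $g$ has a potential near $0$. At a given point and in a given chart, the
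condition $F\ne0$ is open and dense in the space of metrics. Imposing it on a
countable dense set of points, we get the theorem.

So let $k=n\ell$ and assume, by contradiction, that $(S_k)$ and $(S_{k+1})$ are
solvable over their fields. We divide the argument into three steps.

\smallskip
\emph{Step 1. The system $(S_k)$ has a solution over $\mathbb K_k$ with
$L^\flat(0)\ne0$.} Otherwise the linear map $L\mapsto L^\flat(0)$ vanishes on the
affine space of solutions. Hence there is a matrix $\Upsilon$ over $\mathbb K_k$
such that
\[
 L^\flat(x)=\Upsilon(j_x^{k+2}g)\;j^k_x(\LL_gL-W_g)
\]
for all $L$, at $x=0$. By translation, the same identity holds at every $x$ where
$\Upsilon$ is regular. Take $g$ with a generic $(k+3)$-jet, and a solution $L$ of
$(S_{k+1})$. Then $L^\flat=O(|x|^2)$. Therefore $W_g(0)=\LL_gL^\flat(0)=0$, which
is false for generic $g$.

\smallskip
Let $L(g)$ be the solution given by Step 1. Fix a metric $g$ at whose jet it is
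regular, such that $L=L(g)$ has $L^\flat(0)\ne0$ and $W(0)$ satisfies Proposition
\ref{generic}(ii). Let $\xi,\eta$ be the vectors given by that proposition for
$L^\flat(0)$. Denote by $\mathcal I$ the space of all jets $j^k_0(\LL_gL')$, with
$L'$ arbitrary. By Lemma \ref{basic}(i),
\begin{equation}\label{upper}
 \dim\mathcal I\le\ell\binom{n+k+1}n .
\end{equation}

\emph{Step 2. There is a first order linear operator $\mathcal B$, from
symmetric $2$-tensors to Weyl candidates, such that
$j_0^k(\mathcal Bh)\in\mathcal I$ for all $h$, and whose symbol at $0$ satisfies}
\begin{equation}\label{symbB}
 \big(\sigma_{\mathcal B}(\xi)(\eta\otimes\eta)\big)^\xi=-2\Theta(L,\xi,\eta).
\end{equation}
Insert $g+\epsilon h$ and $L(g+\epsilon h)$ in $(S_k)$ and differentiate at
$\epsilon=0$. Denoting the derivative by a dot, we find
\[
 j_0^k\big(\LL\dot L+\pi(\dot d^\D L)-\pi\dot R+\dot\pi(d^\D L-R)\big)=0 .
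\]
The last term contains no derivatives of $h$. Up to terms of the same kind,
$\dot R$ is a constant multiple of $d^\D$ applied to $\D_ah_{bc}-\D_bh_{ac}$. So
the projection of this part of $\dot R$ lies in the range of $\LL$. Applying
$\pi$ once more, we obtain $j_0^k(\mathcal Bh)\in\mathcal I$, where $\mathcal Bh$
is the sum of $\pi(\dot d^\D L)$ and of an operator of order zero.

The variation of the Christoffel symbol $\Gamma^e_{da}$ has principal symbol
$\frac12(\xi_dh_a^e+\xi_ah_d^e-\xi^eh_{da})$. When we pair with
$Z\in\W(\xi^\perp)$, only its last term survives. By \eqref{pair},
\[
 \ip Z{\sigma_{\mathcal B}(\xi)h}
 =-Z^{abcd}\xi^e(h_{da}L_{ebc}+h_{db}L_{aec}+h_{dc}L_{abe})
 =-2Z^{abcd}h_{ad}\,\xi^eL_{ebc}.
\]
This proves \eqref{symbB}.

\smallskip
\emph{Step 3. A count of dimensions.} Take linear coordinates with $dx^1=\xi$,
and consider the first order operator
\[
 (L',\chi,h)\longmapsto\LL L'+(\p_1\chi)\cdot W+\mathcal Bh .
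\]
By Lemma \ref{basic}(iii) and Step 2, the $k$-jets of its values lie in
$\mathcal I$. By Lemma \ref{basic}(ii), \eqref{symbB} and the choice of
$\xi,\eta$, its symbol at $(0,\xi)$ has rank at least $(\ell-N)+(N+1)=\ell+1$.
Select $\ell+1$ components of the value and $\ell+1$ unknown functions so that
the coefficient of $\p_1$ is an invertible matrix, and set the other unknowns
equal to zero. The resulting system is solvable in formal power series for every
right-hand side. Hence
\[
 \dim\mathcal I\ge(\ell+1)\binom{n+k}n .
\]
Comparison with \eqref{upper} gives $(\ell+1)(k+1)\le\ell(n+k+1)$, that is,
$k+1\le n\ell$. This contradicts the choice of $k$.
\end{proof}

\section{Einstein metrics without potentials}\label{ex}
Here we prove Theorem \ref{main}. Throughout this section and the appendix,
$(i,j,k)$ is a cyclic permutation of $(1,2,3)$ and these indices are not summed.

\subsection{The reduced equations}
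Both five-dimensional examples are Riemannian or Lorentzian submersions over a
surface $(\B,g_\B)$, with integrable horizontal distribution. They carry a
spacelike orthonormal vertical frame $E_1,E_2,E_3$ such that
\begin{equation}\label{br}
 [H,E_k]=-a_k(H)E_k,\qquad[E_i,E_j]=(\gamma_i+\gamma_j)E_k .
\end{equation}
Here $H$ is any lifted vector field, the $a_k$ are $1$-forms on $\B$ and the
$\gamma_k$ are functions on $\B$. Let $\kappa$ be the curvature of $\B$. Define a
tensor $\Gamma$ by
\[
 \Gamma(H)=0,\qquad\Gamma(E_k)=\Gamma_k=a_k\wedge E_k+\gamma_kE_i\wedge E_j .
\]

Call $L$ \emph{diagonal} if its components in the frame are functions on $\B$ and
it is invariant under a change of sign of any two of the $E_k$. If $L$ is
diagonal and $\tau\in\R$, then $L'=L-\tau\Gamma$ is diagonal too. After adding a
trace term and a $3$-form, which do not affect $\LL L$, we can write
\begin{equation}\label{diag}
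 L'(H)=0,\qquad L'(E_k)=s_k\wedge E_k+m_kE_i\wedge E_j ,
\end{equation}
with $1$-forms $s_k$ and functions $m_k$ on $\B$, and we can make any one of the
$m_k$ vanish. Put
\begin{align*}
 w_k={}&\ip{a_i}{s_j}+\ip{a_j}{s_i}+\gamma_i(m_j-m_k)+\gamma_j(m_i-m_k)
        +\tau(\ip{a_i}{a_j}+\gamma_i\gamma_j),\\
 \nu_k={}&dm_k+m_ka_k+m_ja_i+m_ia_j+\gamma_i(s_j-s_k)+\gamma_j(s_i-s_k)\\
      &+\tau(\gamma_ia_j+\gamma_ja_i).
\end{align*}

\begin{lemma}\label{red}
If $\LL L=\tau W$, then there are functions $u_k$ and a symmetric tensor $S$ on
$\B$, with $\operatorname{tr}S=\tau\kappa$, such that
\begin{equation}\label{sys}
 \Sym(\D s_k+a_k\otimes s_k)=S+u_kg_\B,\qquad w_k=u_i+u_j,\qquad
 \nu_1=\nu_2=\nu_3 .
\end{equation}
\end{lemma}

The proof is a direct computation, given in the appendix.

\subsection{A vacuum spacetime of dimension five}
Identify $\R^4$ with the quaternions and write $r=|x|$. The vector fields
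$X_1=x\mathbf i$, $X_2=x\mathbf j$, $X_3=x\mathbf k$ satisfy $[X_i,X_j]=2X_k$.
Let $\sigma_k$ be the dual forms on the spheres. Let $\mathsf G$ be the compact
group generated by the left multiplications by unit quaternions and the right
multiplications by $\mathbf i$ and $e^{\mathbf k\pi/4}$. A $\mathsf G$-invariant
metric near the origin of $\R\times\R^4$, close to the Minkowski metric, has the
form
\begin{equation}\label{BCS}
 g=g_\B+A^2(\sigma_1^2+\sigma_2^2+e^{2\varphi}\sigma_3^2),
\end{equation}
where $g_\B$, $A$ and $\varphi$ depend on $(t,r)$. This is the symmetry class
used by Bizo\'n, Chmaj and Schmidt \cite{BCS}. Consider the invariant tensor
\[
 Q=X_3\otimes X_3-\tfrac13\big(r^2|dx|^2-x\otimes x\big)
  =\tfrac13r^4(2\sigma_3^2-\sigma_1^2-\sigma_2^2),
\]
with indices lowered by the Euclidean metric.

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
We construct the metric, derive a scalar equation from \eqref{sys}, and show that
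this equation has no formal solution.

\smallskip
\emph{Step 1. There is an analytic $\mathsf G$-invariant Ricci flat metric}
\begin{equation}\label{metric}
 g=-dt^2+|dx|^2+2(r^2+8t^2)Q+O\big(|(t,x)|^5\big).
\end{equation}
The components of $Q$ are harmonic quadratic polynomials. Moreover $Q$ is trace
free, divergence free, and $Q(x,\cdot)=0$. Since $\Delta(r^2Q)=16Q$, the tensor
$(r^2+8t^2)Q$ is a trace free and divergence free solution of the wave equation.
So it solves the linearized vacuum equations.

The scalar curvature of $h=|dx|^2+2r^2Q$ is $O(r^6)$. Take a local analytic
solution of $6\Delta_hu=\mathrm{Scal}_h\,u$ with $u(0)=1$, and average it over
$\mathsf G$. It becomes radial, and so $u=1+O(r^8)$. The metric $u^2h$ is scalar
flat. Together with the zero second fundamental form, it satisfies the vacuum
constraints. The Cauchy--Kovalevskaya theorem in Gaussian coordinates gives an
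analytic Ricci flat metric $-dt^2+h_t$ with these data, see \cite{CB}. It is
$\mathsf G$-invariant by uniqueness. Its difference from the Minkowski metric
starts in degree four, and the term of degree four solves the linearized
evolution equations with data $(2r^2Q,0)$. This proves \eqref{metric}.

\smallskip
\emph{Step 2. A scalar equation.} Suppose that $g$ has a potential $L$ near $0$.
By averaging, we may assume that $L$ is $\mathsf G$-invariant. Write $g$ as in
\eqref{BCS}, and let $E_k$ be the unit vector along $X_k$. With $a=d\log A$,
$b=d\varphi$ and $\gamma=e^\varphi/A$, the relations \eqref{br} hold for
\[
 a_1=a_2=a,\quad a_3=a+b,\qquad
 \gamma_1=\gamma_2=\gamma,\quad\gamma-\gamma_3=\frac{4\sinh\varphi}A .
\]
The tensor $L$ is diagonal. We use \eqref{diag} with $\tau=1$. Invariance under
$e^{\mathbf k\pi/4}$ allows us to write $s_1=s_2=s$, $s_3=s+v$, $m_1=m_2=0$ and
$m_3=m$. The equation $\nu_3=\nu_1$ reads
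\begin{equation}\label{one}
 3\gamma v=dm+mb+(\gamma-\gamma_3)a-\gamma b .
\end{equation}
Since $u_3-u_1=w_1-w_3$, the other equations in \eqref{sys} give
\begin{multline*}
 \Sym\big(\D v+(a+b)\otimes v+b\otimes s\big)\\
 =\big(\ip bs+\ip ab+\ip av+3\gamma m+\gamma(\gamma_3-\gamma)\big)g_\B .
\end{multline*}
Evaluate both sides on $(b,b)$. The terms containing $s$ cancel, and we get
\begin{equation}\label{two}
\begin{gathered}
 T(b,b)=0,\\
 T=\D v+(a+b)\otimes v-b\otimes a
   -\big(\ip av+3\gamma m+\gamma(\gamma_3-\gamma)\big)g_\B .
\end{gathered}
\end{equation}
Now put $m=A^{-1}\sinh\varphi+\mu$ and $\psi=e^{-\varphi}\sinh\varphi$. Then
\eqref{one} becomes
\[
 v=\psi a+\tilde v,\qquad\tilde v=\frac{d\mu+\mu b}{3\gamma}.
\]
Using $d\psi=(1-2\psi)b$, we find $T=T'+T''$, where
\begin{align*}
 T'&=\D\tilde v+(a+b)\otimes\tilde v-\big(\ip a{\tilde v}+3\gamma\mu\big)g_\B,\\
 T''&=\psi\big(A^{-1}\D^2A-b\otimes a-(\ip aa-\gamma^2)g_\B\big).
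\end{align*}
Thus \eqref{two} is a linear inhomogeneous equation for the single function
$\mu$.

\smallskip
\emph{Step 3. The lowest order terms.} Along the plane where $x$ is real, the
frame $E_k$ extends smoothly across $r=0$. Hence $g_\B$, $A/r$, $\varphi$ and the
components of $L$ and $r\Gamma$ are smooth in $(t,r)$ near $(0,0)$. So $\mu$ has
a formal expansion in monomials $t^lr^p$ with $l\ge0$ and $p\ge-1$. We order all
expansions by total degree. By \eqref{metric}, with $f=r^4+8t^2r^2$,
\[
 g_\B=-dt^2+dr^2,\qquad A/r=1-f/3,\qquad\varphi=f,
\]
up to terms of degree at least five. The leading part of the vector $b$ is $4rY$,
where
\[
 Y=-4tr\,\p_t+(r^2+4t^2)\,\p_r .
\]
The $tt$, $tr$ and $rr$ components of $3\Sym T''$ have leading parts $f$ times,
respectively,
\begin{gather*}
 -f_{tt}-\frac{2f_r}r-\frac{8f}{r^2}=-32r^2-96t^2,\qquad
 -f_{tr}-\frac{5f_t}{2r}=-72tr,\\
 -f_{rr}-\frac{3f_r}r+\frac{8f}{r^2}=-16r^2 .
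\end{gather*}
Therefore $3(4r)^{-2}T''(b,b)$ has leading part
\[
 \mathcal S=16f^2(4t^2-r^2)=4096\,t^6r^4-192\,t^2r^8-16\,r^{10}.
\]
In the same way, $\mu\mapsto3(4r)^{-2}T'(b,b)$ is the sum of the operator
\begin{align*}
 \PP\mu={}&16t^2r^2\Big(r\mu_{tt}+\mu_r+\frac{9\mu}r\Big)
          -8tr(r^2+4t^2)(r\mu_{tr}+\mu_t)\\
         &+(r^2+4t^2)^2\Big(r\mu_{rr}+\mu_r-\frac{9\mu}r\Big),
\end{align*}
which raises degrees by three, and of terms which raise them by more. Since
$\mathcal S\ne0$, the expansion of $\mu$ has a nonzero leading part $\mu_D$, of
degree $D\le7$. It satisfies
\begin{equation}\label{lead}
 \PP\mu_D=0\quad\text{if }D<7,\qquad\qquad
 \PP\mu_D+\mathcal S=0\quad\text{if }D=7 .
\end{equation}
On monomials,
\begin{align*}
 \PP(t^lr^p)=t^lr^{p-1}\big\{&(p^2-9)(r^2+4t^2)^2+16(p+9)t^2r^2\\
 &-8l(p+1)r^2(r^2+4t^2)+16l(l-1)r^4\big\}.
\end{align*}
Even and odd exponents $p$ do not interact, and the lowest power of $r$ has
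coefficient $16(p^2-9)$. Also, $\mathcal S$ is even in $r$ and divisible by
$r^4$. Hence $\mu_D$ contains only the exponents $p=3,5,7$.

If $D<7$, only $p=3,5$ can occur. The coefficient of $t^lr^8$ in $\PP(t^lr^5)$ is
$16(l^2-4l+1)\ne0$, so $p=5$ does not occur. The coefficient of $t^{l+2}r^4$ in
$\PP(t^lr^3)$ is $64(3-2l)\ne0$. Thus $\mu_D=0$, which is excluded.

If $D=7$, write $\mu_7=\alpha t^4r^3+\beta t^2r^5+\delta r^7$. The coefficients
of $r^{10}$, $t^2r^8$, $t^4r^6$ and $t^6r^4$ in \eqref{lead} give
\begin{gather*}
 40\delta=16,\qquad-48\beta+576\delta=192,\qquad64\alpha-32\beta+640\delta=0,\\
 -320\alpha+256\beta=-4096 .
\end{gather*}
The first three equations yield $\delta=2/5$, $\beta=4/5$ and $\alpha=-18/5$.
Then the left-hand side of the fourth is positive. This contradiction proves (a).
\end{proof}

\subsection{The symmetric space $SL(3,\R)/SO(3)$}
Let $G=SL(3,\R)$, $K=SO(3)$ and $o=K\in G/K$. Let $M_0\subset K$ be the group of
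the four diagonal matrices. Denote by $\mathfrak p$ the space of trace free
symmetric matrices, with scalar product $\frac12\operatorname{tr}(UV)$. We use
two known facts. The algebra $\mathcal A$ of invariant differential operators on
functions on $G/K$ is commutative \cite{He}. Moreover, by the theorem of Kostant
and Rallis \cite{KR}, for every finite dimensional $K$-module $E$ the graded
module $\operatorname{Hom}_K(E,S(\mathfrak p))$ is free of rank $\dim E^{M_0}$
over $S(\mathfrak p)^K$. Here $S(\mathfrak p)$ is the symmetric algebra.

Let $\mathsf S\subset G$ be the connected group whose Lie algebra is spanned by
the trace free matrices $H=\operatorname{diag}(h_1,h_2,h_3)$ and by
\[
 E_1=2e_{32},\qquad E_2=2e_{13},\qquad E_3=2e_{12},
\]
where the $e_{ab}$ are the matrix units. It acts simply transitively on $G/K$ and
is normalized by $M_0$. For $e\in E^{M_0}$, let $\tilde e$ be the
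$\mathsf S$-invariant section of $G\times_KE$ with value $e$ at $o$. The operator
$\LL$ preserves such sections, and so it defines a linear map
$\LL_0:\HH^{M_0}\to\W^{M_0}$.

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
We first exclude invariant solutions. Then we turn this into a local obstruction.

\smallskip
\emph{Step 1. The map $\LL_0$ is injective, and $W(o)$ is not in its image.} Let
$\LL_0e=\tau W(o)$. Put $\alpha_k=h_i-h_j$ and $(c_1,c_2,c_3)=(1,1,-1)$. The left
invariant frame on $\mathsf S$ satisfies \eqref{br}, with a flat base and
\[
 a_k=c_k\alpha_k,\qquad\gamma_k=-c_k .
\]
We apply Lemma \ref{red} to $L=\tilde e$. The $s_k$ and $m_k$ are constant, and
we take $m_3=0$. Identify the base with $\mathbb C$ so that $\alpha_k=2\zeta^k$,
where $\zeta=(-1+\sqrt{-3})/2$. The trace free part of $\Sym(a_k\otimes s_k)$
corresponds to the complex product $a_ks_k$. By \eqref{sys}, this product has a
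value $4q$ which is independent of $k$. With $q_k=\operatorname{Re}(q\zeta^k)$ we
get
\[
 c_ks_k=q\bar\alpha_k,\qquad u_k=2q_k,\qquad q_1+q_2+q_3=0 .
\]
The equations $w_k=u_i+u_j$ become
\[
 c_ic_j(8q_k-\tau)+c_i(m_k-m_j)+c_j(m_k-m_i)=-2q_k ,
\]
that is,
\[
 m_2=6q_1-\tau,\qquad m_1=6q_2-\tau,\qquad m_1+m_2=10q_3-\tau .
\]
In particular $\tau=-16q_3$. On the other hand,
\[
 \nu_1-\nu_2=(q-\tau)(\alpha_1-\alpha_2)+m_2\alpha_1-m_1\alpha_2
 =4\sqrt3\,\operatorname{Im}q-4\sqrt{-3}\,(q_3+\tau).
\]
This must vanish, so $q=0$ and $\tau=0$. Then all $s_k$ and $m_k$ vanish, and
$e=e^\flat=0$.

\smallskip
Let $\DD(E)$ be the left $\mathcal A$-module of $G$-invariant differential
operators from sections of $G\times_KE$ to functions. Let
$\mathfrak m\subset\mathcal A$ be the ideal of the operators which annihilate
constants. If $\Pi\in\DD(E)$ and $e\in E^{M_0}$, then $\Pi\tilde e$ is a
constant. We obtain a linear map
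\begin{equation}\label{ev}
 \DD(E)/\mathfrak m\DD(E)\longrightarrow(E^{M_0})^*,\qquad
 \Pi\longmapsto(e\mapsto\Pi\tilde e).
\end{equation}

\emph{Step 2. The module $\DD(E)$ is finitely generated and \eqref{ev} is an
isomorphism.} The principal symbols of invariant operators are the homogeneous
elements of $\operatorname{Hom}_K(E,S(\mathfrak p))$, and each of them is
realized by covariant derivatives. By the Kostant--Rallis theorem and induction
on the order, $\DD(E)$ is generated by $\dim E^{M_0}$ elements. So it suffices to
show that \eqref{ev} is onto. Equivalently, for $e\ne0$ we must find $\Pi$ with
$\Pi\tilde e\ne0$.

We use the classical boundary limit argument for the Poisson transform, compare
\cite{He}. Regard sections as equivariant functions on $G$. Then
$\tilde e(y)=\rho(y)^{-1}e$, where $\rho(y)\in K$ is obtained by orthonormalizing
the rows of $y$ in the order $2,3,1$. The average
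\[
 \bar e(y)=\int_K\rho(zy)^{-1}e\,dz
\]
is an analytic $K$-invariant section. Let
$y_\lambda=\operatorname{diag}(\lambda^{-1},\lambda,1)$. For almost every $z$,
the matrix $\rho(zy_\lambda)$ tends to an element of $M_0$ as
$\lambda\to+\infty$. By dominated convergence, $\bar e(y_\lambda)\to e$. Hence
$\bar e$ is not identically zero, and some covariant derivative $\D^l\bar e(o)$
is nonzero. This tensor is $K$-invariant, so it extends to a $G$-invariant tensor
field $\Phi$. The operator $\Pi=\ip\Phi{\D^l\,\cdot\,}$ is invariant, and
$\Pi\tilde e=\Pi\bar e(o)=|\Phi|^2\ne0$.

\smallskip
\emph{Step 3. There is $\widehat\Pi\in\DD(\W)$ with $\widehat\Pi\LL=0$ and
$\widehat\Pi W=1$.} Under \eqref{ev}, composition with $\LL$ corresponds to the
transpose of $\LL_0$, which is onto by Step 1. Thus
\[
 \DD(\HH)=\DD(\W)\LL+\mathfrak m\DD(\HH).
\]
By Nakayama's lemma, there is $a\in1+\mathfrak m$ with
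$a\DD(\HH)\subset\DD(\W)\LL$. By Steps 1 and 2, there is $\Pi\in\DD(\W)$ such
that $\Pi W=1$ and the associated functional vanishes on the image of $\LL_0$.
Then $\Pi\LL=\sum_lb_l\Xi_l$, with $b_l\in\mathfrak m$ and $\Xi_l\in\DD(\HH)$.
Write $a\Xi_l=\Pi_l\LL$ and set
\[
 \widehat\Pi=a\Pi-\sum_lb_l\Pi_l .
\]
Since $\mathcal A$ is commutative, $\widehat\Pi\LL=0$. Since each $\Pi_lW$ is
constant, $\widehat\Pi W=1$.

\smallskip
If \eqref{WL} held on a nonempty open set, applying $\widehat\Pi$ would give
$0=1$.
\end{proof}

\subsection{The higher dimensional examples}
\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
The space $G/K$ is Einstein with negative scalar curvature. Scale its metric
$g_0$ so that $\mathrm{Ric}=-4g_0$. Then
\[
 -dt^2+t^2g_0+|dz|^2,\qquad t>0,\quad z\in\R^{n-6},
\]
is an analytic Ricci flat Lorentzian metric. The submanifolds on which $t$ and
$z$ are constant are totally umbilical and homothetic to $G/K$, and every point
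lies on one of them. Existence of a potential is unaffected by a constant
rescaling of the metric. So the claim follows from Proposition \ref{umb} and part
(b).
\end{proof}

\begin{remark}
Two finer questions in dimension five are not decided here. We do not know
whether Theorem \ref{five} holds for smooth metrics. Nor do we know a Lorentzian
five-manifold which, like the Riemannian example (b), has no potential on any
open set.
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
We prove Lemma \ref{red}. Define a connection as follows. On lifted fields,
$\D_HH'$ is the connection of $\B$. Moreover $\D_HE_k=0$, and
$\D_{E_k}Z=\Gamma_kZ$ whenever $Z$ is a lifted field or one of $E_1,E_2,E_3$.
This connection is metric, and it is torsion free by \eqref{br}. So it is the
Levi Civita connection, and
\begin{gather*}
 R(H,H')=-\kappa\,H\wedge H',\qquad R(H,E_k)=\D_H\Gamma_k+a_k(H)\Gamma_k,\\
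 R(E_i,E_j)=[\Gamma_i,\Gamma_j]-(\gamma_i+\gamma_j)\Gamma_k .
\end{gather*}
For $L'$ as in \eqref{diag}, with $L'_k=L'(E_k)$, we have
\begin{gather*}
 d^\D L'(H,H')=0,\qquad d^\D L'(H,E_k)=\D_HL'_k+a_k(H)L'_k,\\
 d^\D L'(E_i,E_j)=[\Gamma_i,L'_j]+[L'_i,\Gamma_j]-(\gamma_i+\gamma_j)L'_k .
\end{gather*}
The same formulas apply to $\Gamma$ in place of $L'$. The brackets are
\begin{align*}
 [\Gamma_i,L'_j]&=(\gamma_is_j+m_ja_i)\wedge E_k
                 +(\ip{a_i}{s_j}+\gamma_im_j)E_i\wedge E_j,\\
 [L'_i,\Gamma_j]&=(\gamma_js_i+m_ia_j)\wedge E_k
                 +(\ip{a_j}{s_i}+\gamma_jm_i)E_i\wedge E_j .
\end{align*}
Let $X=d^\D(L'+\tau\Gamma)-\tau R$ and $y_k=dm_k+m_ka_k$. Collecting terms,
\begin{equation}\label{X}
\begin{split}
 X(H,H')&=\tau\kappa\,H\wedge H',\\
 X(H,E_k)&=(\D_Hs_k+a_k(H)s_k)\wedge E_k+y_k(H)\,E_i\wedge E_j,\\
 X(E_i,E_j)&=(\nu_k-y_k)\wedge E_k+w_k\,E_i\wedge E_j .
\end{split}
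\end{equation}
The equation $\LL L=\tau W$ says that $\pi X=0$. This means that the pair
symmetric part of $X$ is the sum of a $4$-form and of a tensor
\[
 (U,V)\longmapsto\tilde SU\wedge V+U\wedge\tilde SV,
\]
with $\tilde S$ symmetric. Since $X$ determines $\tilde S$, the latter is
invariant under the sign changes of the frame. Hence
$\tilde S=S+\sum_ku_kE_k\otimes E_k$. The $4$-form has equal components on the
three quadruples $(H,E_k,E_i,E_j)$, which gives $\nu_1=\nu_2=\nu_3$. The
remaining components of \eqref{X} give $\operatorname{tr}S=\tau\kappa$ and the
first two equations in \eqref{sys}.

\begin{thebibliography}{99}\small
\bibitem{AE} F. Andersson, S. B. Edgar, Existence of Lanczos potentials and
superpotentials for the Weyl spinor/tensor, \emph{Class. Quantum Grav.} 18
(2001), 2297--2304.
\bibitem{BC} F. Bampi, G. Caviglia, Third-order tensor potentials for the Riemann
and Weyl tensors, \emph{Gen. Rel. Grav.} 15 (1983), 375--386.
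\bibitem{BCS} P. Bizo\'n, T. Chmaj, B. G. Schmidt, Critical behavior in vacuum
gravitational collapse in $4+1$ dimensions, \emph{Phys. Rev. Lett.} 95 (2005),
071102.
\bibitem{CB} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein
Equations}, Oxford University Press, 2009.
\bibitem{DG} P. Dolan, A. Gerber, The Weyl--Lanczos equations and the Lanczos
wave equation in 4 dimensions as systems in involution, arXiv:gr-qc/0212056.
\bibitem{Ed} S. B. Edgar, Proofs of existence of local potentials for trace-free
symmetric 2-forms using dimensionally dependent identities, arXiv:gr-qc/0407002.
\bibitem{EH1} S. B. Edgar, A. H\"oglund, The Lanczos potential for Weyl-candidate
tensors exists only in four dimensions, \emph{Gen. Rel. Grav.} 32 (2000),
2307--2318.
\bibitem{EH2} S. B. Edgar, A. H\"oglund, The non-existence of a Lanczos potential
for the Weyl curvature tensor in dimensions $n\ge7$, arXiv:gr-qc/0202081 (2002).
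\bibitem{ES} S. B. Edgar, J. M. M. Senovilla, A local potential for the Weyl
tensor in all dimensions, arXiv:gr-qc/0408071.
\bibitem{EJOT} D. Esp\'in, A. Jim\'enez Cano, J. Olmedo, A. Torres Manso, The
Lanczos potential in the Plebanski paradigm of gravity, arXiv:2609.29434.
\bibitem{He} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press,
1984; \emph{Geometric Analysis on Symmetric Spaces}, Amer. Math. Soc., 1994.
\bibitem{Il} R. Illge, On potentials for several classes of spinor and tensor
fields in curved spacetimes, \emph{Gen. Rel. Grav.} 20 (1988), 551--564.
\bibitem{KR} B. Kostant, S. Rallis, Orbits and representations associated with
symmetric spaces, \emph{Amer. J. Math.} 93 (1971), 753--809.
\bibitem{La} C. Lanczos, The splitting of the Riemann tensor, \emph{Rev. Mod.
Phys.} 34 (1962), 379--389.
\bibitem{Po} J.-F. Pommaret, Homological solution of the Riemann--Lanczos and
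Weyl--Lanczos problems in arbitrary dimension, arXiv:1803.09610.
\end{thebibliography}
\end{document}
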